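\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tn}{\tilde{n}}
\newcommand{\tp}{\tilde{p}}
\newcommand{\tz}{\tilde{z}}
\newcommand{\tv}{\tilde{v}}
\newcommand{\tE}{\tilde{E}}


\begin{document}
\allowdisplaybreaks

\title[Quasineutral limit of the electro-diffusion model]
{A short proof of the quasineutral limit for the electro-diffusion model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of F.~Li's theorem on the quasineutral limit of the
Nernst-Planck-Poisson-Navier-Stokes system on the three-dimensional torus with a
smooth doping profile. The energy estimate is made at a single Sobolev level and
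involves no time-differentiated equation. The argument also improves the result:
the concentrations, the electric field and the velocity converge at the optimal
rate $\lambda^2$ in every Sobolev norm, uniformly in time, where $\lambda$ is the
scaled Debye length.
\end{abstract}
\maketitle

\section{Introduction and Main Results}\label{S1}

We study the motion of two species of ions in a viscous incompressible fluid
\cite{Ru,J}. In scaled variables it is governed by the electro-diffusion system
\begin{align}
 &n^\lambda_t=\dv(\nabla n^\lambda+n^\lambda E^\lambda-n^\lambda v^\lambda),\label{a1}\\
 &p^\lambda_t=\dv(\nabla p^\lambda-p^\lambda E^\lambda-p^\lambda v^\lambda),\label{a2}\\
 &-\lambda^2\dv E^\lambda=n^\lambda-p^\lambda-D(x),\qquad
   E^\lambda=-\nabla\Phi^\lambda,\label{a3}\\
 &v^\lambda_t+v^\lambda\cdot\nabla v^\lambda+\nabla\pi^\lambda-\mu\Delta v^\lambda
   =-(n^\lambda-p^\lambda)E^\lambda,\qquad \dv v^\lambda=0\label{a4}
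\end{align}
on the torus $\T^3$. Here $n^\lambda$ and $p^\lambda$ are the concentrations of
negative and positive ions, $E^\lambda$ is the electric field with potential
$\Phi^\lambda$, and $v^\lambda$ and $\pi^\lambda$ are the velocity and the
pressure. The viscosity $\mu>0$ and the smooth doping profile $D$, which may
change sign, are fixed. The small parameter $\lambda>0$ is the scaled Debye length.

Putting $\lambda=0$ gives the quasineutral system
\begin{align}
 &n_t=\dv(\nabla n+n\cE-nv),\label{a5}\\
 &p_t=\dv(\nabla p-p\,\cE-pv),\label{a6}\\
 &n-p-D(x)=0,\qquad \cE=-\nabla\Phi,\label{a7}\\
 &v_t+v\cdot\nabla v+\nabla\pi-\mu\Delta v=-(n-p)\cE,\qquad \dv v=0.\label{a8}
\end{align}
Li \cite[Theorem 1.1]{Li} proved that smooth solutions of \eqref{a1}--\eqref{a4}
with well-prepared data converge to a smooth solution of \eqref{a5}--\eqref{a8}.
Our aim is to prove this theorem in a simpler way. As in \cite{Li}, the smooth
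solutions are taken as given; for local existence see Jerome \cite{J}.

Let $(n_0,p_0,v_0)$ be the initial value of $(n,p,v)$. The well-prepared data of
\cite{Li} are
\begin{equation}\label{a9}
 n^\lambda(\cdot,0)=n_0,\qquad
 p^\lambda(\cdot,0)=p_0+\lambda^2\dv\cE(\cdot,0),\qquad
 v^\lambda(\cdot,0)=v_0 .
\end{equation}
We denote the errors, without marking their dependence on $\lambda$, by
\[
 \tn=n^\lambda-n,\qquad \tp=p^\lambda-p,\qquad
 \tE=E^\lambda-\cE,\qquad \tv=v^\lambda-v .
\]

\begin{thm}\label{th}
Let $(n,p,\cE,v)$ be a smooth solution of \eqref{a5}--\eqref{a8} on
$\T^3\times[0,T_0)$, $0<T_0\le\infty$, with $n+p\ge\kappa_0$ for a constant
$\kappa_0>0$. For every $T\in(0,T_0)$ and every integer $k\ge0$ there are
constants $K>0$ and $\lambda_0\in(0,1)$ with the following property. If
$0<\lambda<\lambda_0$ and $(n^\lambda,p^\lambda,E^\lambda,v^\lambda)$ is a smooth
solution of \eqref{a1}--\eqref{a4}, \eqref{a9} on $\T^3\times[0,T_*)$ with
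$T_*>T$, then
\begin{equation}\label{a10}
 \sup_{0\le t\le T}\Big\{\|(\tn,\tp,\tE,\tv)\|_{H^{k+2}}
 +\|(\tn_t,\tp_t,\tv_t)\|_{H^k}+\lambda^2\|\tE_t\|_{H^{k+1}}\Big\}\le K\lambda^2 .
\end{equation}
In particular, for every $\sigma\in[0,2)$,
\begin{multline}\label{a11}
 \sup_{0\le t\le T}\Big\{\|(\tn,\tp,\tE,\tv)\|_{H^1}
 +\|(\tn_t,\tp_t,\tv_t)\|_{L^2}\\
 +\lambda\|\tE\|_{H^2}+\lambda\|\tE_t\|_{H^1}\Big\}\le K\lambda^{1-\sigma/2}.
\end{multline}
\end{thm}

\begin{rem}
Estimate \eqref{a11} with $\sigma\in(0,2)$ is the conclusion of
\cite[Theorem 1.1]{Li}. That paper also assumes that $n^\lambda-p^\lambda-D$ and
$v^\lambda$ have mean zero at $t=0$. The first condition follows from \eqref{a3},
and we do not need the second. The constants $K$ and $\lambda_0$ are independent
of $T_*$, so $T_*$ may vary with $\lambda$.
\end{rem}

\begin{rem}
The rate in \eqref{a10} cannot be improved unless $\cE(\cdot,0)=0$, because
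$\tp(\cdot,0)=\lambda^2\dv\cE(\cdot,0)$.
\end{rem}

The difficulty is that the natural energy controls $\lambda\tE$ rather than
$\tE$. In \cite{Li} the missing bound comes from treating $\lambda^2\tE_t$ as a
source term, which makes it necessary to estimate the time-differentiated system
as well. This leads to twelve energy identities and to a nonlinear integral
inequality, which is solved by appeal to \cite[Lemma 10]{HW}.

We keep $\lambda^2\tE_t$ on the left-hand side instead. Let $X$ be the squared
$H^s$ norm of $(\tn+\tp,\tv)$ and let $Y$ be that of $\tE$, for a suitable
equivalent norm on $H^s$. As long as $X+Y\le1$, one energy identity for each of
these three unknowns gives
\[
 X'\le A(X+N+\lambda^4),\qquad \lambda^2Y'+\kappa N\le A(X+\lambda^4),
\]
where $N\ge Y$ is the dissipation of the field and $A,\kappa>0$ are constants.
Eliminating $N$ gives $X=O(\lambda^4)$ by the ordinary Gronwall inequality. We
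then use the second inequality again: it says that $Y$ relaxes on the time scale
$\lambda^2$ to a size $O(X+\lambda^4)$. Hence $Y=O(\lambda^4)$ too, with no loss
in $\lambda$. The time derivatives are read off from the equations at the end.

\begin{rem}
The unknowns $(\tn+\tp,\tE,\tv)$, their equations, and the idea of adding the
three energy estimates with the weight $\lambda^2$ on the field are taken from
\cite{Li}, which follows Hsiao and Wang \cite{HW} and Wang \cite{W}. The treatment
of the pair $(X,Y)$ is the classical one for slow-fast ordinary differential
equations; see Tikhonov \cite{Ti} and Saberi and Khalil \cite{SK}. Lemma \ref{L1}
below is an elementary case of the semiclassical G\aa rding inequality
\cite[Chapter 4]{Zw}. Our contribution is to combine these ideas at one high
Sobolev level, where they suffice for the whole theorem. No result from these
works is used in the proof.
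\end{rem}

We briefly recall other work on quasineutral limits. Brenier \cite{B} treated the
Vlasov-Poisson system, and Cordier and Grenier \cite{CG} the Euler-Poisson system.
For the drift-diffusion equations, that is, for \eqref{a1}--\eqref{a3} without
the fluid, see Gasser et al.\ \cite{GLMS} and J\"ungel and Peng \cite{JP}.
Sign-changing doping profiles were handled by weighted energy methods in
\cite{WXM,HW,W}, and Liu, Wang and Xu \cite{LWX} applied such a method to mixed
layers in three dimensions.

For the system with a fluid, Wang and Jiang \cite{WJ} studied the initial layer
on $\T^3$; we rely on \cite{ZZ} for this description of their work. In bounded
domains, Constantin, Ignatova and Lee \cite{CIL} proved interior electroneutrality
for large times. Zhang and Zhang \cite{ZZ} justified the limit without doping
under electroneutral boundary conditions, in $L^2$ by a modulated energy and in
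stronger norms by constructing initial and boundary layers. Layers are not
considered here.

Throughout, all functions, including potentials and pressures, are periodic in
$x$, and smooth means $C^\infty$ up to $t=0$. We write $H^m=H^m(\T^3)$, and a
prime denotes $d/dt$. The letter $K$ stands for constants that depend only on
$k$, $T$, $\mu$, $\kappa_0$, $D$ and the limit solution on $[0,T]$. Apart from
Gronwall's inequality, the only result we use without proof is the standard
product estimate
\begin{equation}\label{a12}
 \|fg\|_{H^m}\le C_m\|f\|_{H^m}\|g\|_{H^m},\qquad m\ge2 .
\end{equation}
Section \ref{S2} derives the two differential inequalities, and Section \ref{S3}
deduces Theorem \ref{th} from them.

\section{The energy estimates}\label{S2}

From now on we work under the hypotheses of Theorem \ref{th}, on the interval
$[0,T]$, with $0<\lambda<1$ and $s=k+3$. We begin with the equations for the
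errors. Put $Z=n+p$, $Z^\lambda=n^\lambda+p^\lambda$ and
$\tz=Z^\lambda-Z=\tn+\tp$. By \eqref{a3} and \eqref{a7}, the charge
$\rho=n^\lambda-p^\lambda-D$ satisfies
\begin{equation}\label{b1}
 \rho=\tn-\tp=-\lambda^2\dv(\cE+\tE).
\end{equation}
The sum and the difference of \eqref{a1} and \eqref{a2} are
\begin{align*}
 Z^\lambda_t&=\Delta Z^\lambda+\dv\big((D+\rho)E^\lambda-Z^\lambda v^\lambda\big),\\
 \rho_t&=\Delta(D+\rho)+\dv\big(Z^\lambda E^\lambda-(D+\rho)v^\lambda\big).
\end{align*}
The limit solution satisfies the same equations with $(Z,0,\cE,v)$ in place of
$(Z^\lambda,\rho,E^\lambda,v^\lambda)$. Subtracting the two versions of the second
equation gives
\[
 \rho_t-\Delta\rho=\dv\big(Z\tE+\tz E^\lambda-D\tv-\rho v^\lambda\big),
\]
and we insert \eqref{b1} on the left. We also subtract the two versions of the
first equation, and \eqref{a8} from \eqref{a4}. With
$\tilde\pi=\pi^\lambda-\pi$, the result is
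\begin{align}
 &\tz_t-\Delta\tz=\dv F_1,\label{b2}\\
 &\tv_t-\mu\Delta\tv+\nabla\tilde\pi=F_2,\qquad \dv\tv=0,\label{b3}\\
 &\dv\big(\lambda^2\tE_t-\lambda^2\Delta\tE+Z\tE-F_3\big)=0,\label{b4}
\end{align}
where $\tE$ is a gradient and
\begin{equation}\label{b5}
\begin{aligned}
 F_1&=D\tE+\rho E^\lambda-\tz v^\lambda-Z\tv,\\
 F_2&=-v^\lambda\cdot\nabla\tv-\tv\cdot\nabla v-D\tE-\rho E^\lambda,\\
 F_3&=-\tz E^\lambda+D\tv+\rho v^\lambda-\lambda^2(\cE_t-\Delta\cE).
\end{aligned}
\end{equation}
We do not expand $E^\lambda$ and $v^\lambda$ in \eqref{b5}, since they will serve
only as bounded coefficients.

The term $Z\tE$ in \eqref{b4} damps the field in $L^2$. To keep this damping in
$H^s$, we give small weights to the derivatives. For $\theta\in(0,1]$ and scalar,
vector or matrix valued functions, define
\[
 \langle f,g\rangle_\theta=\sum_{|\alpha|\le s}\theta^{2|\alpha|}
 \int_{\T^3}\partial^\alpha f\cdot\partial^\alpha g\,dx,\qquad
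 \|f\|_\theta^2=\langle f,f\rangle_\theta .
\]
Set $\kappa=\min\{1,\kappa_0/2\}$.

\begin{lem}\label{L1}
There is $\theta\in(0,1]$, independent of $\lambda$, such that
\[
 \langle Z(\cdot,t)f,f\rangle_\theta\ge\kappa\|f\|_\theta^2
 \qquad\text{for all } f\in H^s \text{ and } t\in[0,T].
\]
\end{lem}

\begin{proof}
For $|\alpha|\le s$, Leibniz's rule gives
\[
 \theta^{|\alpha|}\partial^\alpha(Zf)=Z\,\theta^{|\alpha|}\partial^\alpha f
 +\sum_{0\ne\beta\le\alpha}\binom{\alpha}{\beta}
 \big(\theta^{|\beta|}\partial^\beta Z\big)
 \big(\theta^{|\alpha-\beta|}\partial^{\alpha-\beta}f\big).
\]
Each term of the sum has $L^2$ norm at most
$\binom{\alpha}{\beta}\theta\|Z\|_{C^s}\|f\|_\theta$. Multiply by
$\theta^{|\alpha|}\partial^\alpha f$, integrate, and sum over $\alpha$. Since
$Z\ge\kappa_0$, we obtain
$\langle Zf,f\rangle_\theta\ge(\kappa_0-M\theta)\|f\|_\theta^2$, where $M$ depends
only on $s$ and $\sup_{[0,T]}\|Z\|_{C^s}$. It remains to take
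$M\theta\le\kappa_0/2$.
\end{proof}

We fix this $\theta$. Then $\|\cdot\|_\theta$ is equivalent to the $H^s$ norm, so
\eqref{a12} gives $\|fg\|_\theta\le K\|f\|_\theta\|g\|_\theta$. Integration by
parts is valid for $\langle\cdot,\cdot\rangle_\theta$ just as in $L^2$. In
particular, gradients are orthogonal to divergence-free fields. Define
\[
 X=\|\tz\|_\theta^2+\|\tv\|_\theta^2,\qquad
 Y=\|\tE\|_\theta^2,\qquad
 N=\|\tE\|_\theta^2+\lambda^2\|\nabla\tE\|_\theta^2 .
\]

\begin{lem}\label{L2}
There are constants $A>0$ and $\lambda_1\in(0,1)$, depending on the same
quantities as $K$, such that for $\lambda\le\lambda_1$ the inequalities
\begin{align}
 X'&\le A(X+N+\lambda^4),\label{b6}\\
 \lambda^2Y'+\kappa N&\le A(X+\lambda^4)\label{b7}
\end{align}
hold at every time $t\in[0,T]$ at which $X+Y\le1$.
\end{lem}

\begin{proof}
At such a time $\|E^\lambda\|_\theta+\|v^\lambda\|_\theta\le K$. By \eqref{b1},
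\[
 \|\rho\|_\theta^2\le K\lambda^4\big(1+\|\nabla\tE\|_\theta^2\big)
 \le K(\lambda^4+\lambda^2N).
\]
Applying the product estimate to each term of \eqref{b5}, we find
\begin{align}
 \|F_1\|_\theta^2&\le K(X+N+\lambda^4),\label{b8}\\
 \|F_2\|_\theta&\le K(X+N+\lambda^4)^{1/2}+K\|\nabla\tv\|_\theta,\label{b9}\\
 \|F_3\|_\theta^2&\le K(X+\lambda^4)+K\lambda^2N.\label{b10}
\end{align}

Take the inner product of \eqref{b2} with $\tz$ and of \eqref{b3} with $\tv$. The
pressure drops out, and \eqref{b8}, \eqref{b9} and Young's inequality give
\begin{align*}
 \tfrac12X'+\|\nabla\tz\|_\theta^2+\mu\|\nabla\tv\|_\theta^2
 &=-\langle F_1,\nabla\tz\rangle_\theta+\langle F_2,\tv\rangle_\theta\\
 &\le\|\nabla\tz\|_\theta^2+\mu\|\nabla\tv\|_\theta^2+K(X+N+\lambda^4).
\end{align*}
This proves \eqref{b6}.

The field in parentheses in \eqref{b4} is divergence-free, hence orthogonal to
the gradient $\tE$. That is,
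\[
 \tfrac12\lambda^2Y'+\lambda^2\|\nabla\tE\|_\theta^2
 +\langle Z\tE,\tE\rangle_\theta=\langle F_3,\tE\rangle_\theta .
\]
Using Lemma \ref{L1}, $\kappa\le1$, $Y\le N$ and \eqref{b10}, we get
\[
 \tfrac12\lambda^2Y'+\kappa N
 \le\frac{\kappa}{4}N+\frac1\kappa\|F_3\|_\theta^2
 \le\Big(\frac{\kappa}{4}+K\lambda^2\Big)N+K(X+\lambda^4).
\]
Choosing $\lambda_1$ with $K\lambda_1^2\le\kappa/4$ proves \eqref{b7}.
\end{proof}

\section{Proof of Theorem \ref{th}}\label{S3}

\emph{Step 1: the initial errors.}
By \eqref{a9}, at $t=0$ we have $\tv=0$, $\tz=\lambda^2\dv\cE$ and
$\rho=-\lambda^2\dv\cE$. Comparing with \eqref{b1}, we see that the gradient
$\tE(\cdot,0)$ is divergence-free, so it vanishes. Thus
\[
 X(0)\le K\lambda^4,\qquad Y(0)=0 .
\]

\medskip
\emph{Step 2: the bound for $X$ and $Y$.}
Let $\lambda\le\lambda_1$ be so small that $X(0)<1$, and let $[0,\tau]$ be the
largest initial subinterval of $[0,T]$ on which $X+Y\le1$. Put
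\[
 W=\kappa(X+\lambda^4)+A\lambda^2Y .
\]
Add $\kappa$ times \eqref{b6} to $A$ times \eqref{b7}. The terms containing $N$
cancel, leaving
\[
 W'\le A(\kappa+A)(X+\lambda^4)\le KW\qquad\text{on }[0,\tau].
\]
Since $W(0)\le K\lambda^4$, Gronwall's inequality yields $X\le K\lambda^4$ on
$[0,\tau]$.

Now return to \eqref{b7}. As $N\ge Y$, it implies
$\lambda^2Y'+\kappa Y\le K\lambda^4$, and $Y(0)=0$. Therefore
\[
 Y(t)\le K\lambda^2\int_0^te^{-\kappa(t-t')/\lambda^2}\,dt'
 \le\frac{K}{\kappa}\lambda^4,\qquad 0\le t\le\tau .
\]
We have shown that $X+Y\le K_0\lambda^4$ on $[0,\tau]$, with $K_0$ independent of
$\lambda$ and $\tau$. Choose $\lambda_0\le\lambda_1$ so that in addition
$K_0\lambda_0^4\le1/2$. For $\lambda<\lambda_0$ we then have $(X+Y)(\tau)\le1/2$,
and continuity forces $\tau=T$. Hence
\begin{equation}\label{c1}
 \|(\tz,\tE,\tv)\|_{H^s}\le K\lambda^2\qquad\text{on }[0,T].
\end{equation}

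\medskip
\emph{Step 3: the charge and the time derivatives.}
From \eqref{c1} and \eqref{b1}, and then from \eqref{b5} and \eqref{a12} with
$m=s-1\ge2$, we obtain
\begin{equation}\label{c2}
 \|\rho\|_{H^{s-1}}\le K\lambda^2,\qquad
 \|(F_1,F_2,F_3)\|_{H^{s-1}}\le K\lambda^2 .
\end{equation}
Let $Q=\nabla\Delta^{-1}\dv$ be the $L^2$-orthogonal projection onto gradients.
It commutes with derivatives, so it is bounded on every $H^m$. Since $Q\tv=0$ and
$Q\tE=\tE$, equations \eqref{b2}--\eqref{b4} give
\begin{align*}
 \tz_t&=\Delta\tz+\dv F_1,\\
 \tv_t&=\mu\Delta\tv+(I-Q)F_2,\\
 \lambda^2\tE_t&=\lambda^2\Delta\tE+Q(F_3-Z\tE).
\end{align*}
We bound the right-hand sides by \eqref{c1} and \eqref{c2}, and then use
$\rho_t=-\lambda^2\dv\cE_t-\dv(\lambda^2\tE_t)$. This yields
\begin{equation}\label{c3}
 \|(\tz_t,\tv_t,\lambda^2\tE_t)\|_{H^{s-2}}\le K\lambda^2,\qquad
 \|\rho_t\|_{H^{s-3}}\le K\lambda^2 .
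\end{equation}
Because $\tn=(\tz+\rho)/2$, $\tp=(\tz-\rho)/2$ and $s=k+3$, estimates
\eqref{c1}--\eqref{c3} prove \eqref{a10}.

Finally, \eqref{a10} with $k=0$ bounds $\lambda\|\tE_t\|_{H^1}$ by $K\lambda$ and
the other terms of \eqref{a11} by $K\lambda^2$. Since
$\lambda^2\le\lambda\le\lambda^{1-\sigma/2}$, this proves \eqref{a11} and
completes the proof of Theorem \ref{th}. \qed

\begin{thebibliography}{99}

\bibitem{B} Y. Brenier, Convergence of the Vlasov-Poisson system to the
incompressible Euler equations, Comm. Partial Differential Equations 25 (2000),
737--754.

\bibitem{CIL} P. Constantin, M. Ignatova and F.-N. Lee, Interior
electroneutrality in Nernst-Planck-Navier-Stokes systems, Arch. Ration. Mech.
Anal. 242 (2021), 1091--1118; arXiv:2011.15057.

\bibitem{CG} S. Cordier and E. Grenier, Quasineutral limit of an Euler-Poisson
system arising from plasma physics, Comm. Partial Differential Equations 25
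(2000), 1099--1113.

\bibitem{GLMS} I. Gasser, C. D. Levermore, P. A. Markowich and C. Schmeiser, The
initial time layer problem and the quasineutral limit in the semiconductor
drift-diffusion model, European J. Appl. Math. 12 (2001), 497--512.

\bibitem{HW} L. Hsiao and S. Wang, Quasineutral limit of a time-dependent
drift-diffusion-Poisson model for p-n junction semiconductor devices,
J. Differential Equations 225 (2006), 411--439.

\bibitem{J} J. W. Jerome, Analytical approaches to charge transport in a moving
medium, Transport Theory Statist. Phys. 31 (2002), 333--366.

\bibitem{JP} A. J\"ungel and Y.-J. Peng, A hierarchy of hydrodynamic models for
plasmas. Quasi-neutral limits in the drift-diffusion equations, Asymptot. Anal.
28 (2001), 49--73.

\bibitem{Li} F. Li, Quasineutral limit of the electro-diffusion model arising in
electrohydrodynamics, J. Differential Equations 246 (2009), 3620--3641;
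arXiv:0905.2893.

\bibitem{LWX} C. Liu, S. Wang and W. Xu, Mixed layer problem of a
three-dimensional drift-diffusion model for semiconductors, J. Partial Differ.
Equ. 30 (2017), 264--280.

\bibitem{Ru} I. Rubinstein, \emph{Electro-Diffusion of Ions}, SIAM, Philadelphia,
1990.

\bibitem{SK} A. Saberi and H. Khalil, Quadratic-type Lyapunov functions for
singularly perturbed systems, IEEE Trans. Automat. Control 29 (1984), 542--550.

\bibitem{Ti} A. N. Tikhonov, Systems of differential equations containing small
parameters in the derivatives (Russian), Mat. Sbornik N.S. 31(73) (1952),
575--586.

\bibitem{W} S. Wang, Quasineutral limit of the multi-dimensional
drift-diffusion-Poisson models for semiconductors with p-n junctions, Math.
Models Methods Appl. Sci. 16 (2006), 537--557.

\bibitem{WJ} S. Wang and L. Jiang, Quasi-neutral limit and the initial layer
problem of the electro-diffusion model arising in electro-hydrodynamics,
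Nonlinear Anal. Real World Appl. 59 (2021), 103266.

\bibitem{WXM} S. Wang, Z. Xin and P. A. Markowich, Quasi-neutral limit of the
drift diffusion models for semiconductors: the case of general sign-changing
doping profile, SIAM J. Math. Anal. 37 (2006), 1854--1889.

\bibitem{ZZ} P. Zhang and Y. Zhang, Quasi-neutral limit of
Nernst-Planck-Navier-Stokes system, arXiv:2401.16680 (2024).

\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}, Graduate Studies in
Mathematics 138, Amer. Math. Soc., Providence, RI, 2012.

\end{thebibliography}

\end{document}
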